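\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ehat}{\widehat{\E}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CatE}{\Cat(\E)}
\newcommand{\Disc}{\mathbf{Disc}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\comma}{\mathbin{\downarrow}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\Sub}{Sub}
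\DeclareMathOperator{\Full}{Full}

\title[A short proof of the biequivalence of ETCS and ET2CSC]
{The elementary theory of the 2-category of small categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes and Miranda axiomatised the $2$-categories $\CatE$ of categories internal to a model $\E$ of Lawvere's set theory ETCS, and proved that their theory ET2CSC and ETCS have biequivalent $2$-categories of models. We give a shorter proof, which includes the parts of Bourke's characterisation of $\CatE$ that they quote. We treat internal categories as presheaves of categories, so that constructions are made in $\Cat$ and only their representability has to be checked. The factorisation systems, generating families, general copowers and extensivity of $\CatE$ used in the original argument are not needed. We also show by example that three hypotheses must be made explicit in the statement.
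\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lawvere's elementary theory of the category of sets (ETCS) \cite{Law64} describes sets through the composition of functions. Hughes and Miranda \cite{HM24} introduced a two-dimensional counterpart, the elementary theory of the $2$-category of small categories (ET2CSC). They proved that its models are, up to $2$-equivalence, the $2$-categories $\CatE$ with $\E$ a model of ETCS, and that this correspondence is a biequivalence.

Their proof, the only earlier one that we know, has two layers. The first is quoted from Bourke's thesis \cite{Bou10}, which characterises the $2$-categories $\CatE$ and the $2$-functors $\Cat(G)$ between them. The second compares the remaining axioms, and for this purpose develops coproducts, copowers, generating families and factorisation systems in $\CatE$. Here we prove what is needed of the first layer directly, and carry out the second without that development. No result of \cite{HM24} or \cite{Bou10} is assumed.

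\subsection{Outline of main results}

\begin{definition}\label{def:ETCS}
A category $\E$ \emph{models ETCS} if
\begin{enumerate}
\item it has finite limits;
\item it is cartesian closed;
\item it is well-pointed, meaning that $\E(\one,-)$ is faithful;
\item it has a natural numbers object;
\item it has a subobject classifier;
\item it satisfies the axiom of choice, meaning that every epimorphism has a section.
\end{enumerate}
\end{definition}

Sections~\ref{sec:Bourke}--\ref{sec:choice} take these six axioms in turn and match each with a property of $\CatE$. The resulting list is ET2CSC (Definition~\ref{def:ET2CSC}). Theorem~\ref{thm:models} identifies its models, Theorem~\ref{thm:morphisms} identifies their morphisms, and Theorem~\ref{thm:biequivalence} gives the biequivalence. These are Theorems 9.2, 9.7 and 9.13 of \cite{HM24}.

Our statement is more explicit than the printed one in three places. Cateads are required to be effective, the covers in Bourke's conditions are required to be discrete, and Bourke's conditions are assumed when a $2$-category is to be recognised from its discrete objects. Remark~\ref{rem:wording} shows that the theorem fails if any of the three is dropped, and that no $2$-category to which the argument of \cite{HM24} applies is excluded.

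\subsection{Key ideas and techniques}

\subsubsection{Presheaves of categories}
An internal category is a presheaf of categories whose objects and arrows are representable. To construct one, we write down the presheaf and name the two representing objects. The category axioms then need no verification. Since the arrows of $A$ are the objects of $A^\two$, it is often enough to deal with objects. From this point of view a codescent cocone on a diagram of discrete objects is just a morphism of presheaves, and this yields Bourke's reconstruction theorem.

\subsubsection{Lifting along fully faithful functors}
To lift a functor along a fully faithful functor, it suffices to lift it on objects (Lemma~\ref{lem:lifting}). This lemma reduces the comparison of subobject classifiers to one commutative square. It also identifies the acute morphisms of $\CatE$ in a few lines, and so replaces the factorisation system constructed in \cite[Proposition 8.7 and Appendix A]{HM24}.

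\subsubsection{A single copower}
The axioms mention only the copower $\two\odot\one$. It can be read off from the adjunction between finite copowers of $\one$ and global points. Once it exists, its universal property turns $2$-well-pointedness into a statement about $\E(\one,-)$. This replaces the work on extensivity, copowers, generators and connected components in \cite[Section 5]{HM24}.

\subsubsection{Earlier work}
The theory and the main theorems are due to Hughes and Miranda, building on \cite{Mir18}. So are the choices of the internal arrow, of the indiscrete classifier and of the discrete natural numbers object, and the use of indiscrete categories to recover the axiom of choice. The results of Section~\ref{sec:Bourke} and Lemma~\ref{lem:functors} are due to Bourke; see also \cite{BG14}, where $\CatE$ is viewed as a two-dimensional exact completion. Cateads come from \cite{BP10}. Lemma~\ref{lem:Cat}(1) and its proof follow Street \cite[Proposition 3]{Str04}. The presheaf description of internal categories goes back to Grothendieck (see \cite[Section 4]{Str04}), their cartesian closedness is in \cite{BE72}, and Lemma~\ref{lem:lifting} is folklore (compare \cite{EKV05,Rob12}). Our contribution is the shorter route through these ideas, together with the examples of Remark~\ref{rem:wording}.

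\section{Notation, conventions and background on internal categories}\label{sec:background}

\begin{notation}
All $2$-categorical notions are strict, that is, $\Cat$-enriched \cite{Kel82}. We work in a universe in which the models under discussion are small. We write $\two$ for the category $0\to1$, $A^\two$ for a power by $\two$, and $\two\odot A$ for a copower. A category or functor is \emph{lex} if it has, respectively preserves, finite limits. A \emph{topos} is a cartesian closed lex category with a subobject classifier.

An object of a $2$-category $\K$ is \emph{discrete} if every $2$-cell into it is an identity. Such objects span a full subcategory $\Disc(\K)$. A morphism $f$ is \emph{fully faithful} if every $\K(X,f)$ is, and a \emph{full monomorphism} if it is also monic.
\end{notation}

\subsection{Internal categories as presheaves}

For a category $\E$, put $\Ehat=[\E^\op,\Cat]$, and identify $X\in\E$ with the presheaf of discrete categories $\E(-,X)$. We use the standard facts that limits and colimits in $\Ehat$ are pointwise, that $\Ehat(X,A)\cong A(X)$, and that $\Ehat$ is cartesian closed with $B^A(X)=\Ehat(X\times A,B)$.

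\begin{definition}
A \emph{category internal to $\E$} is a truncated simplicial object $A\colon\Delta_{\le3}^\op\to\E$ such that each $\E(X,A_\bullet)$ is the truncated nerve of a category, denoted $A(X)$. We write $s,t\colon A_1\to A_0$ for the source and target. \emph{Internal functors} are simplicial maps. An \emph{internal natural transformation} between functors $A\to B$ is a map $A_0\to B_1$ that induces a natural transformation for each $X$. These form the $2$-category $\CatE$.
\end{definition}

By the Yoneda lemma, $A\mapsto A(-)$ embeds $\CatE$ as a full sub-$2$-category of $\Ehat$. If $\E$ has pullbacks, then a presheaf $P$ is isomorphic to an internal category exactly when the presheaves of sets $\ob P$ and $\arr P$ are representable. Indeed, composable pairs and triples are then represented by pullbacks.

\begin{remark}\label{rem:discrete}
For $X\in\E$, morphisms $X\to A$ are maps $X\to A_0$, and $2$-cells between them are maps $X\to A_1$. The identities of $A_0$ and $A_1$ thus give the \emph{generic object} $c_A\colon A_0\to A$ and the \emph{generic arrow} $\theta_A\colon c_As\Rightarrow c_At$. An internal category $A$ is discrete if and only if every $A(X)$ is discrete, that is, if and only if $c_A$ is invertible. Hence the inclusion $\E\to\Disc(\CatE)$ is an equivalence.
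\end{remark}

From now on $\E$ is lex unless we say otherwise.

\begin{remark}\label{rem:limits}
The pointwise terminal object, pullbacks and powers by $\two$ of internal categories are internal categories. The first two are computed levelwise, while
\[(A^\two)_0=A_1,\qquad (A^\two)_1=A_2\times_{A_1}A_2,\]
the latter being the object of commutative squares. A lex functor $G\colon\E\to\E'$, applied levelwise, gives a $2$-functor $\Cat(G)$. By these descriptions $\Cat(G)$ preserves the three kinds of limit, and hence also comma objects, which are built from pullbacks and powers by $\two$.
\end{remark}

\begin{remark}\label{rem:indiscrete}
For $X\in\E$, let $\nabla X$ send $Y$ to the indiscrete category on $\E(Y,X)$. It is an internal category, with $(\nabla X)_n=X^{n+1}$. The category $\CatE(A,\nabla X)$ is indiscrete on the set $\E(A_0,X)$. In particular every morphism $\nabla X\to\nabla Y$ is fully faithful.
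\end{remark}

\subsection{Fully faithful functors}

\begin{lem}\label{lem:lifting}
A morphism $f\colon A\to B$ of $\CatE$ is fully faithful if and only if each functor $f(X)$ is. Moreover:
\begin{enumerate}
\item If $f$ is fully faithful, and $h\colon D\to B$ and $k\colon D_0\to A_0$ satisfy $f_0k=h_0$, then there is a unique $g\colon D\to A$ with $fg=h$ and $g_0=k$.
\item A fully faithful $f$ is monic if and only if $f_0$ is monic.
\item Every map $m\colon U\to B_0$ is the object part of a fully faithful morphism into $B$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $f(X)\cong\CatE(X,f)$, so $f(X)$ is fully faithful if $f$ is. Conversely, if each $f(X)$ is fully faithful, then a $2$-cell $fg\Rightarrow fg'$ lifts uniquely along $f(X)$ at each $X$, and uniqueness makes the lifts natural in $X$. In the same way, (1) is clear for ordinary categories, and the unique pointwise solutions are natural in $X$.

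In (2), the `if' part follows from the uniqueness in (1), and the `only if' part by testing on objects of $\E$. For (3), let $A(X)$ have the maps $x\colon X\to U$ as objects, and the arrows $mx\to my$ of $B(X)$ as arrows $x\to y$. Then $\arr A$ is represented by the pullback of $(s,t)\colon B_1\to B_0\times B_0$ along $m\times m$.
\end{proof}

\section{Finite limits and Bourke's characterisation of \texorpdfstring{$\CatE$}{Cat(E)}}\label{sec:Bourke}

We first recall the terms in which the characterisation is stated. Let $\K$ be a $2$-category with pullbacks and powers by $\two$. Let $C$ be a truncated simplicial object in $\K$, with face maps $s,t\colon C_{[1]}\to C_{[0]}$ and $p_1,m,p_2\colon C_{[2]}\to C_{[1]}$ and degeneracy $i\colon C_{[0]}\to C_{[1]}$. The brackets distinguish these levels from the levels of an object of $\CatE$.

A \emph{cocone} on $C$ with vertex $D$ is a morphism $g\colon C_{[0]}\to D$ together with a $2$-cell $\theta\colon gs\Rightarrow gt$ such that
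\[\theta i=1_g,\qquad \theta m=\theta p_2\cdot\theta p_1.\]
A morphism $(g,\theta)\to(g',\theta')$ is a $2$-cell $\gamma\colon g\Rightarrow g'$ with $\gamma t\cdot\theta=\theta'\cdot\gamma s$. A cocone $(q,\theta)$ with vertex $Q$ is a \emph{codescent object} if, for every $D$, composing with it is an isomorphism from $\K(Q,D)$ to the category of cocones with vertex $D$. We then call $q$ a \emph{codescent morphism}.

The \emph{kernel} of $f\colon A\to B$ is the internal category $\ker f=(f\comma f\rightrightarrows A)$ in $\K$. Its generalised arrows are the triples $(a,\beta\colon fa\Rightarrow fa',a')$, composed by composing the $2$-cells. The comma $2$-cell makes $f$ a cocone on $\ker f$.

A span of categories $(s,t)\colon S\to V\times V'$ is a \emph{two-sided discrete fibration} if the following hold for all $h,h'\in S$.
\begin{itemize}
\item For each $v$ with domain $th$ there is a unique arrow $h\to v_!h$ over $(1,v)$.
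\item For each $u$ with codomain $sh'$ there is a unique arrow $u^*h'\to h'$ over $(u,1)$.
\item An arrow $h\to h'$ over $(u,v)$ exists if and only if $v_!h=u^*h'$, and it is then unique.
\end{itemize}
A \emph{catead} in $\K$ is an internal category $C$ whose span $(s,t)$ is sent to a two-sided discrete fibration by every $\K(X,-)$. Any internal category made of discrete objects is trivially a catead.

\begin{definition}\label{def:Bourke}
\emph{Bourke's conditions} on a $2$-category $\K$ are as follows.
\begin{enumerate}[label=(B\arabic*)]
\item $\K$ has pullbacks and powers by $\two$.
\item Every catead $C$ has a codescent object $(q,\theta)$ and is \emph{effective}: the internal functor $C\to\ker q$ induced by $\theta$ is invertible.
\item Every codescent morphism is \emph{effective}: it is the codescent object of its kernel.
\item Every discrete object $X$ is \emph{projective}: $\K(X,-)$ preserves codescent morphisms.
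\item Every object is the codomain of a codescent morphism with discrete domain.
\end{enumerate}
\end{definition}

The only calculations we need take place in $\Cat$.

\begin{lem}\label{lem:Cat}
\begin{enumerate}
\item A functor is a codescent morphism if and only if it is bijective on objects, and it is then effective.
\item Let $C$ be a catead in $\Cat$, and let $H$ be the category $\ob C_{[1]}\rightrightarrows\ob C_{[0]}$. Then $C$ is the kernel of an identity-on-objects functor $q\colon C_{[0]}\to H$, naturally in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A cocone on $C$ whose vertex is indiscrete on a set $S$ is just a function $\ob C_{[0]}\to S$. So for a codescent morphism $q$, the function $\Set(\ob q,S)$ is bijective for all $S$. Hence $\ob q$ is bijective.

Conversely, let $f\colon A\to B$ be bijective on objects; we may assume that it is the identity on objects. Given a cocone $(g,\theta)$ on $\ker f$, we are forced to define the factorisation $k$ by $ka=ga$ and $k\beta=\theta_{(a,\beta,a')}$. The cocone equations say that $k$ is a functor. For $u\colon a\to a'$ in $A$, naturality of $\theta$ at $(1,u)\colon(a,1,a)\to(a,fu,a')$ gives $kfu=gu$, so $kf=g$. A morphism between two cocones is a family $ka\to k'a$ that is natural for all arrows of $B$, that is, a natural transformation $k\Rightarrow k'$.

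(2) View $C$ as a double category. The arrows of $C_{[0]}$ are its vertical arrows, those of $H$ its horizontal arrows, and those of $C_{[1]}$ its squares. For a vertical arrow $u\colon a\to a'$, the square $i(u)\colon1_a\to1_{a'}$ lies over $(u,u)$. We may therefore define
\[q(u)=u_!1_a=u^*1_{a'}.\]
Let $h\colon a\to b$ be horizontal and $v\colon b\to b'$ vertical. Compose the identity square on $h$ horizontally with the square $1_b\to q(v)$ over $(1,v)$. The result is a square $h\to q(v)h$ over $(1,v)$. This proves the first of the equations
\[v_!h=q(v)\,h,\qquad u^*h'=h'\,q(u),\]
and the second is symmetric. Uniqueness of lifts gives $1_!=1$ and $(vu)_!=v_!u_!$, so $q$ is a functor. A square $h\to h'$ over $(u,v)$ now exists if and only if $q(v)h=h'q(u)$, and it is unique. Thus $C_{[1]}\cong q\comma q$. This isomorphism respects $i$ and $m$, because it does so on objects and squares are determined by their boundaries. Morphisms of cateads preserve the unique lifts, which gives naturality.
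\end{proof}

\begin{prop}\label{prop:CatE}
For lex $\E$, the $2$-category $\CatE$ has a terminal object and satisfies Bourke's conditions. Its codescent morphisms are the morphisms $f$ with $f_0$ invertible.
\end{prop}

\begin{proof}
Remark~\ref{rem:limits} gives the terminal object and (B1). If $q$ is a codescent morphism, then mapping into the objects $\nabla X$ shows, as in Lemma~\ref{lem:Cat}(1), that $q_0$ is invertible. If $f_0$ is invertible, then by that lemma $f$ is pointwise the codescent object of its kernel. It is therefore the codescent object in $\Ehat$, and so in $\CatE$. This proves the last claim and (B3). Condition (B4) follows because each $f(X)$ is then bijective on objects, and (B5) holds using $c_A$.

For a catead $C$, apply Lemma~\ref{lem:Cat}(2) to each $C(X)$. This exhibits $C$ as the kernel of an identity-on-objects morphism $q\colon C_{[0]}\to H$ in $\Ehat$. The objects and arrows of $H$ are represented by $(C_{[0]})_0$ and $(C_{[1]})_0$. So $q$ lies in $\CatE$, where it is the codescent object of its kernel. This proves (B2).
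\end{proof}

\begin{prop}\label{prop:reconstruction}
Let $\K$ satisfy Bourke's conditions, and put $\E=\Disc(\K)$. Then $\E$ has pullbacks, and $RA=\K(-,A)|_\E$ defines a $2$-equivalence $\K\simeq\CatE$. If $\K$ has a terminal object, then $\E$ is lex.
\end{prop}

\begin{proof}
A terminal object is discrete. A $2$-cell into a pullback or a comma object is an identity as soon as its two projections are. So $\E$ is closed under pullbacks in $\K$, and the kernel of a morphism with discrete domain is an internal category in $\E$.

Let $c\colon P\to A$ be a codescent morphism with $P$ discrete; by (B5) every $A$ admits one. For $X\in\E$, the canonical functor $(\ker c)(X)\to\K(X,A)$ is fully faithful by the definition of $c\comma c$. It is bijective on objects by (B4) and Lemma~\ref{lem:Cat}(1). Thus
\begin{equation}\label{eq:nerve}
\ker c\cong RA,
\end{equation}
and $R\colon\K\to\Ehat$ takes values in $\CatE$, up to isomorphism.

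Let $C$ be any internal category in $\E$. By the Yoneda lemma, a morphism $C\to RB$ consists of an object $g$ of $\K(C_0,B)$ and an arrow $\theta\colon gs\Rightarrow gt$ of $\K(C_1,B)$, subject to the preservation of identities and composites. This is precisely a cocone on $C$ with vertex $B$. Likewise, the $2$-cells between such morphisms are the morphisms of cocones. Take $C=\ker c$ and use \eqref{eq:nerve}. Then $R\colon\K(A,B)\to\Ehat(RA,RB)$ becomes composition with the canonical cocone on $\ker c$, which is an isomorphism by (B3).

Finally, an internal category $C$ in $\E$ is a catead in $\K$. By (B2) it is isomorphic to the kernel of a codescent morphism $C_0\to Q$, and so $C\cong RQ$ by \eqref{eq:nerve}.
\end{proof}

\section{Cartesian closedness}\label{sec:closed}

Exponentials already exist in $\Ehat$, so only their representability is in question.

\begin{thm}\label{thm:closed}
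A lex category $\E$ is cartesian closed if and only if $\CatE$ is. In that case the inclusion $\E\to\CatE$ preserves exponentials.
\end{thm}

\begin{proof}
Let $\E$ be cartesian closed and $A,B\in\CatE$. An object of $B^A(X)$ is an internal functor $X\times A\to B$, that is, a family of maps $X\times A_n\to B_n$ commuting with the finitely many operators of $\Delta_{\le3}$. Transposing, we see that $\ob(B^A)$ is represented by the finite limit
\begin{equation}\label{eq:exponential}
(B^A)_0=\int_{[n]\in\Delta_{\le3}}B_n^{A_n}.
\end{equation}
Since $\arr(B^A)\cong\ob\big((B^\two)^A\big)$, the arrows are representable too. So $B^A$ lies in $\CatE$.

Conversely, let $\CatE$ be cartesian closed and $X,Y\in\E$. Each category $\CatE(D,Y^X)\cong\CatE(D\times X,Y)$ is discrete. Hence $Y^X$ is discrete, and it is an exponential in $\E$.
\end{proof}

\section{Well-pointedness}\label{sec:pointed}

\begin{definition}\label{def:pointed}
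A $2$-category $\K$ with a terminal object is \emph{$2$-well-pointed} if $\two\odot\one$ exists and $\K(\two\odot\one,-)$ is faithful on morphisms and on $2$-cells.
\end{definition}

We use the fact that a topos has finite coproducts, and that they are disjoint and stable under pullback \cite[Chapter IV]{MM92}.

\begin{lem}\label{lem:copower}
If $\E$ is a topos, then $\two\odot\one$ exists in $\CatE$.
\end{lem}

\begin{proof}
For a finite set $S$, let $S\cdot\one$ be the coproduct of $S$ copies of $\one$. By disjointness and stability, $S\mapsto S\cdot\one$ preserves pullbacks. It therefore takes the nerve of $\two$ to an internal category $I$. Since $\E(S\cdot\one,X)\cong\Set(S,\E(\one,X))$, internal functors $I\to A$ correspond, naturally in $A$, to functors $\two\to A(\one)$. Composition with the functor $\two\to I(\one)$ that corresponds to $1_I$ thus gives a $2$-natural family of functors
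\[\CatE(I,A)\longrightarrow A(\one)^\two,\]
each bijective on objects. Both sides preserve powers by $\two$. So the arrow part at $A$ is the object part at $A^\two$, and it is bijective as well.
\end{proof}

\begin{thm}\label{thm:pointed}
Let $\E$ be lex, and suppose that $\two\odot\one$ exists in $\CatE$. Then $\E$ is well-pointed if and only if $\CatE$ is $2$-well-pointed.
\end{thm}

\begin{proof}
We have $\CatE(\two\odot\one,A)\cong A(\one)^\two$. The $2$-functor $(-)^\two\colon\Cat\to\Cat$ is faithful on morphisms and $2$-cells, as one sees by restricting to identity arrows. So $\CatE$ is $2$-well-pointed exactly when $A\mapsto A(\one)$ is faithful on morphisms and $2$-cells. This $2$-functor acts by applying $\E(\one,-)$ to the maps $f_0$, $f_1$ that determine a morphism, and to the map $A_0\to B_1$ that determines a $2$-cell. It is therefore faithful if $\E(\one,-)$ is. Conversely, its restriction to $\E$ is $\E(\one,-)$.
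\end{proof}

\section{Natural numbers objects}\label{sec:NNO}

\begin{definition}\label{def:NNO}
A \emph{natural numbers object} in a $2$-category is a diagram $\one\xrightarrow{z}N\xrightarrow{\sigma}N$ with the following properties, for every $g\colon A\to A$.
\begin{enumerate}
\item For each $a\colon\one\to A$ there is a unique $u_a\colon N\to A$ with $u_az=a$ and $u_a\sigma=gu_a$.
\item For each $\alpha\colon a\Rightarrow a'$ there is a unique $\varphi\colon u_a\Rightarrow u_{a'}$ with $\varphi z=\alpha$ and $\varphi\sigma=g\varphi$.
\end{enumerate}
For a category, only (1) has any content.
\end{definition}

\begin{thm}\label{thm:NNO}
For lex $\E$, the natural numbers objects of $\CatE$ are, up to isomorphism, exactly those of $\E$.
\end{thm}

\begin{proof}
Let $N$ be a natural numbers object of $\E$. By Remark~\ref{rem:discrete}, property (1) is recursion into $A_0$. For (2), recursion into $A_1$ gives a unique $\varphi\colon N\to A_1$ with $\varphi z=\alpha$ and $\varphi\sigma=g_1\varphi$. The maps $s\varphi$ and $t\varphi$ satisfy the recursions that define $u_a$ and $u_{a'}$, so $\varphi$ is a $2$-cell $u_a\Rightarrow u_{a'}$.

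Conversely, let $N$ be a natural numbers object of $\CatE$. Recursion gives $r\colon N\to N_0$ with $rz=z_0$ and $r\sigma=\sigma_0r$, and uniqueness gives $c_Nr=1_N$. So $N$ is a retract of a discrete object, and hence discrete. Its universal property then restricts to $\E$.
\end{proof}

\section{Subobject classifiers}\label{sec:classifiers}

\begin{definition}\label{def:classifier}
A \emph{full subobject classifier} is a full monomorphism $\top\colon\one\to W$ such that every full monomorphism $A\to B$ is the pullback of $\top$ along a unique morphism $B\to W$.
\end{definition}

\begin{thm}\label{thm:classifier}
Let $\E$ be lex. If $\top\colon\one\to\Omega$ is a subobject classifier in $\E$, then $\nabla\top$ is a full subobject classifier in $\CatE$. If $\top\colon\one\to W$ is a full subobject classifier in $\CatE$, then $\top_0$ is a subobject classifier in $\E$.
\end{thm}

\begin{proof}
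Let $\Full(B)$ be the set of isomorphism classes of full monomorphisms into $B$. By Lemma~\ref{lem:lifting}, $f\mapsto f_0$ is a bijection $\Full(B)\to\Sub(B_0)$: it is well defined by (2), injective by (1), and surjective by (2) and (3). Full monomorphisms are stable under pullback, and $(-)_0$ preserves pullbacks. So for any full monomorphism $\top\colon\one\to W$, pulling back $\top$ and $\top_0$ gives the rows of a commutative square
\[
\begin{tikzcd}
\ob\CatE(B,W)\arrow[r]\arrow[d,"(-)_0"'] & \Full(B)\arrow[d,"\cong"]\\
\E(B_0,W_0)\arrow[r] & \Sub(B_0).
\end{tikzcd}
\]
To be a classifier is to make the relevant row bijective for all $B$. The left side is bijective when $W=\nabla\Omega$, which gives the first claim. It is also bijective when $B\in\E$, which gives the second.
\end{proof}

\section{The axiom of choice}\label{sec:choice}

\begin{definition}\label{def:choice}
A morphism $f\colon A\to B$ in a $2$-category $\K$ is \emph{acute} \cite{Str82} if, for every full monomorphism $m\colon C\to D$, the functor
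\begin{equation}\label{eq:orthogonal}
\K(B,C)\longrightarrow\K(A,C)\times_{\K(A,D)}\K(B,D)
\end{equation}
is invertible. The \emph{categorified axiom of choice} says that every acute, fully faithful morphism has a section.
\end{definition}

Recall that a map in a lex category is a \emph{strong epimorphism} if every commutative square from it to a monomorphism has a unique diagonal filler. Filling against equalisers shows that such a map is epic. In a topos every monomorphism is an equaliser, namely of its characteristic map and the constant map $\top$. So in a topos every epimorphism is strong.

\begin{lem}\label{lem:acute}
For lex $\E$, a morphism $f\colon A\to B$ of $\CatE$ is acute if and only if $f_0$ is a strong epimorphism.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:orthogonal} map fully faithfully to $\K(B,D)$, because $m$ is fully faithful. So \eqref{eq:orthogonal} is always fully faithful, and acuteness asks only for unique diagonal fillers.

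Let $f_0$ be a strong epimorphism, and let $mp=hf$ with $m$ a full monomorphism. Since $m_0$ is monic, there is $k$ with $m_0k=h_0$. Lemma~\ref{lem:lifting}(1) gives $g$ with $mg=h$. As $m$ is monic, $g$ is unique and $gf=p$.

Conversely, let $f$ be acute and let $n$ be monic in $\E$. Then $\nabla n$ is a full monomorphism. By Remark~\ref{rem:indiscrete}, squares from $f_0$ to $n$ and their fillers correspond to squares from $f$ to $\nabla n$ and their fillers.
\end{proof}

\begin{thm}\label{thm:choice}
For lex $\E$, the categorified axiom of choice holds in $\CatE$ if and only if every strong epimorphism of $\E$ has a section. For a topos $\E$, it is therefore equivalent to the axiom of choice.
\end{thm}

\begin{proof}
Suppose that strong epimorphisms have sections, and let $f\colon A\to B$ be acute and fully faithful. Then $f_0$ has a section $k$ by Lemma~\ref{lem:acute}. Lemma~\ref{lem:lifting}(1), with $h=1_B$, extends $k$ to a section of $f$. Conversely, if $e$ is a strong epimorphism, then $\nabla e$ is acute and fully faithful. The object part of a section of $\nabla e$ is a section of $e$.
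\end{proof}

\section{Comparing ETCS to ET2CSC}\label{sec:comparison}

\subsection{Models}

\begin{definition}[{\cite[Definition 9.1]{HM24}}]\label{def:ET2CSC}
A $2$-category \emph{models ET2CSC} if
\begin{enumerate}
\item it satisfies Bourke's conditions (Definition~\ref{def:Bourke});
\item it has a terminal object;
\item it is cartesian closed;
\item it is $2$-well-pointed (Definition~\ref{def:pointed});
\item it has a natural numbers object (Definition~\ref{def:NNO});
\item it has a full subobject classifier (Definition~\ref{def:classifier});
\item it satisfies the categorified axiom of choice (Definition~\ref{def:choice}).
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:models}
\begin{enumerate}
\item An arbitrary category $\E$ models ETCS if and only if $\CatE$ models ET2CSC. Moreover $\E\simeq\Disc(\CatE)$.
\item A $2$-category $\K$ models ET2CSC if and only if it satisfies Bourke's conditions and $\Disc(\K)$ models ETCS. In that case $\K\simeq\Cat(\Disc(\K))$.
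\end{enumerate}
\end{thm}

\begin{proof}
We first prove (1) for lex $\E$. Axioms (1) and (2) of ET2CSC hold in $\CatE$ by Proposition~\ref{prop:CatE}. By Theorems~\ref{thm:closed} and~\ref{thm:classifier}, axioms (3) and (6) hold if and only if $\E$ is a topos. For a topos $\E$, Lemma~\ref{lem:copower} and Theorems~\ref{thm:pointed}, \ref{thm:NNO} and~\ref{thm:choice} match axioms (4), (5) and (7) with the three remaining axioms of ETCS.

Under either hypothesis in (2), Proposition~\ref{prop:reconstruction} gives $\K\simeq\Cat(\Disc(\K))$, and $\Disc(\K)$ is lex. The axioms are invariant under $2$-equivalence, so (2) follows from the case just proved.

Finally, Remark~\ref{rem:discrete} gives $\E\simeq\Disc(\CatE)$ for any $\E$. If $\CatE$ models ET2CSC, then (2) shows that $\E$ models ETCS. This completes (1).
\end{proof}

\begin{remark}\label{rem:wording}
We compare our statement with the wording in \cite{HM24}; these comments concern that wording and not \cite{Bou10}. The proof in \cite{HM24} uses axiom (1) through the equivalence $\K\simeq\Cat(\Disc(\K))$. Any $\K$ with a terminal object that is $2$-equivalent to some $\CatE$, with $\E$ having pullbacks, satisfies Definition~\ref{def:Bourke} by Proposition~\ref{prop:CatE}. So we treat every $2$-category to which that proof applies. The following three points cannot be omitted.
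\begin{enumerate}[label=(\alph*)]
\item The list in \cite[Proposition 3.1]{HM24} does not mention that cateads are effective. The $2$-category of preorders satisfies every other axiom of ET2CSC. Its codescent objects are formed by adjoining the relations $sx\le tx$ to $C_{[0]}$. So its codescent morphisms are the monotone bijections, and (B3)--(B5) follow. It is cartesian closed, the chain $0<1$ is $\two\odot\one$, the discrete preorder $\mathbb{N}$ is a natural numbers object, the indiscrete preorder on two points classifies full subobjects, and the acute maps are the surjections. Its discrete objects are the sets. But its hom-categories are preorders, so it is not $2$-equivalent to $\Cat(\Set)$.

\item In (B5), that list asks only for a projective domain. Consider sets and functions, with exactly one $2$-cell between any two parallel functions. Here $X^\two=X\times X$. The codescent morphisms are the bijections, so every object is projective. The cateads are the diagrams $X\times X\rightrightarrows X$, and they are effective. A two-element set is $\two\odot\one$, and axioms (2)--(7) reduce to familiar properties of $\Set$. But the discrete objects are the sets with at most one element, and these do not model ETCS.

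\item The `if' part of \cite[Theorem 9.2(2)]{HM24} leaves Bourke's conditions implicit. The $2$-category $\Set$ with only identity $2$-cells has a model of ETCS as its discrete objects, but it is not $2$-equivalent to $\Cat(\Set)$.
\end{enumerate}
\end{remark}

\subsection{Morphisms of models}

\begin{definition}[{\cite[Definition 9.4]{HM24}}]
An \emph{ETCS-morphism} is a lex functor between models of ETCS that preserves exponentials, the subobject classifier and the natural numbers object. An \emph{ET2CSC-morphism} is a $2$-functor between models of ET2CSC that preserves
\begin{enumerate}[label=(\roman*)]
\item the terminal object, pullbacks, powers by $\two$ and codescent objects of cateads;
\item exponentials, the full subobject classifier and the natural numbers object.
\end{enumerate}
With natural and $2$-natural isomorphisms as $2$-cells, these form $2$-categories $\mathbf{ETCS}$ and $\mathbf{ET2CSC}$ respectively.
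\end{definition}

\begin{lem}\label{lem:functors}
Let $\E$ and $\E'$ be lex.
\begin{enumerate}
\item A $2$-functor $F\colon\CatE\to\Cat(\E')$ preserves the structure in \textup{(i)} if and only if $F\cong\Cat(G)$ for a lex functor $G$.
\item For lex $G,G'\colon\E\to\E'$, every natural transformation $G\Rightarrow G'$ extends uniquely to a $2$-natural transformation $\Cat(G)\Rightarrow\Cat(G')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Remark~\ref{rem:limits}, $\Cat(G)$ preserves the limits in (i), and hence kernels. It also preserves the morphisms that are invertible on objects. By Proposition~\ref{prop:CatE}, a codescent object of a catead exhibits that catead as the kernel of such a morphism, and every such morphism is the codescent object of its kernel. So $\Cat(G)$ preserves these codescent objects.

Conversely, let $F$ preserve the structure in (i). An object $X$ is discrete exactly when the canonical morphism $X\to X^\two$ is invertible. So $F$ preserves discrete objects, and it restricts, up to isomorphism, to a lex functor $G\colon\E\to\E'$. For $A\in\CatE$, the kernel of $c_A$ is the catead of discrete objects $A_1\rightrightarrows A_0$, and $(c_A,\theta_A)$ is its codescent object. The image cocone $(Fc_A,F\theta_A)$ consists of maps
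\[GA_0\to(FA)_0,\qquad GA_1\to(FA)_1,\]
which form an internal functor $\kappa_A\colon\Cat(G)A\to FA$. The first map is invertible because $Fc_A$ is a codescent morphism. The second is then invertible because $F\theta_A$ exhibits $GA_1$ as $Fc_A\comma Fc_A$. For a morphism $f\colon A\to B$, and a $2$-cell $\alpha$ given by a map $a\colon A_0\to B_1$, we have
\[fc_A=c_Bf_0,\qquad f\theta_A=\theta_Bf_1,\qquad\alpha c_A=\theta_Ba.\]
Applying $F$ to these equations shows that $\kappa$ is $2$-natural.

(2) A natural transformation $\tau$ extends levelwise. Let $\rho$ be any extension. Both $\Cat(G)$ and $\Cat(G')$ preserve generic objects and generic arrows. So $2$-naturality of $\rho$ at $c_A$ and $\theta_A$ says that $(\rho_A)_0=\tau_{A_0}$ and $(\rho_A)_1=\tau_{A_1}$.
\end{proof}

\begin{thm}\label{thm:morphisms}
Let $\E$ and $\E'$ model ETCS. A $2$-functor $\CatE\to\Cat(\E')$ is an ET2CSC-morphism if and only if it is isomorphic to $\Cat(G)$ for an ETCS-morphism $G$. By Theorem~\ref{thm:models}, this describes the morphisms between any two models of ET2CSC.
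\end{thm}

\begin{proof}
By Lemma~\ref{lem:functors}(1), we may assume that the $2$-functor is $F=\Cat(G)$ with $G$ lex. It remains to compare the structures in (ii). Note that $F$ restricts to $G$ on $\E$, that $(FA)_0=GA_0$, and that $F\nabla\cong\nabla G$.

By Theorem~\ref{thm:NNO}, $F$ preserves the natural numbers object if and only if $G$ does. By Theorem~\ref{thm:classifier}, $F\nabla\top\cong\nabla G\top$ is a full subobject classifier if and only if $G\top$ is a subobject classifier.

If $F$ preserves exponentials, then so does $G$, by Theorem~\ref{thm:closed}. Suppose that $G$ preserves them. Then $G$ preserves the finite limit of exponentials \eqref{eq:exponential}, along with the evaluation maps $(B^A)_0\times A_n\to B_n$. So the comparison $F(B^A)\to(FB)^{FA}$ is invertible on objects, for every $B$. This comparison is $2$-natural in $B$, and both sides preserve powers by $\two$. Its arrow part at $B$ is thus its object part at $B^\two$, and so is invertible too.
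\end{proof}

\begin{thm}\label{thm:biequivalence}
The $2$-functor $\Cat(-)\colon\mathbf{ETCS}\to\mathbf{ET2CSC}$ is a biequivalence, with pseudo-inverse $\Disc(-)$.
\end{thm}

\begin{proof}
Both $2$-functors are well defined by Theorems~\ref{thm:models} and~\ref{thm:morphisms}. A $2$-equivalence preserves all the structure in question, so $\Cat(-)$ is surjective on objects up to equivalence by Theorem~\ref{thm:models}(2). It is essentially surjective on hom-categories by Theorem~\ref{thm:morphisms}, and fully faithful on them by Lemma~\ref{lem:functors}(2). These three properties characterise biequivalences \cite[Theorem 7.4.1]{JY21}. The equivalences $\E\to\Disc(\CatE)$ are $2$-natural in $\E$, so $\Disc(-)$ is a pseudo-inverse.
\end{proof}

\section{Conclusions}

After Section~\ref{sec:Bourke}, the comparison of the two theories rests on the representability of a few presheaves and on Lemma~\ref{lem:lifting}. Colimits in $\E$ enter only in Lemma~\ref{lem:copower}. The comparisons of exponentials, natural numbers objects and classifiers hold over any lex category, and so does Theorem~\ref{thm:choice} in its form for strong epimorphisms. The same proof therefore applies when well-pointedness, choice or the natural numbers object is removed from both theories. In particular, axioms (1), (2), (3) and (6) of ET2CSC characterise the $2$-categories of categories internal to a topos, as the results of \cite{HM24} also show.

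\end{document}
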